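\documentclass{amsart}
\usepackage{amssymb, mathtools}
\usepackage[breaklinks, final]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}
\newcommand{\Case}[1]{\smallskip \textbf{Case #1:}}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

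\begin{document}
\title{Finite Supernilpotent Algebras Satisfy a Sylow Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is nilpotent exactly when it is a product of $p$-groups. We
extend this theorem to all finite algebras of finite signature: such an
algebra is supernilpotent if and only if it is a homomorphic image of a
subdirect product of finitely many finite `$p$-primary' algebras. No Mal'cev or
Taylor term is assumed. It follows that these algebras are supernilpotent
exactly when they are nilpotent and have a log-polynomial free spectrum, and
that their supernilpotence passes to homomorphic images. We also show that
supernilpotence of a congruence of a finite algebra is decidable, and in fact
decidable in polynomial time.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
This paper concerns the two notions of nilpotence that commutator theory
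provides for general algebras. Ordinary nilpotence is defined by nesting the
binary commutator, and \emph{supernilpotence} by the vanishing of a single
commutator of high arity. We determine exactly how the two differ for finite
algebras of finite signature, and we describe the structure of the
supernilpotent ones.

The model for such a description comes from group theory. A finite group is
nilpotent if and only if it is the product of its Sylow subgroups. By a theorem
of Higman and Neumann (see \cite{higman}), this happens if and only if its
\emph{free spectrum} is log-polynomial, meaning that the logarithm of the
number of $n$-ary term operations is bounded by a polynomial in $n$. For loops
and other Mal'cev algebras, nilpotence is too weak to give either property. The
work of Berman and Blok \cite{bermanblok} and Kearnes \cite{kearnes} shows that
a finite Mal'cev algebra of finite signature has a log-polynomial free spectrum
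precisely when it is a product of nilpotent algebras of prime power order.
Aichinger and Mudrinski \cite{aichmud} identified this condition with
supernilpotence, which they defined using the higher commutators of Bulatov
\cite{bulatov}. Mayr and Szendrei \cite{mayrszendrei} extended the prime power
factorization to congruences of finite algebras in varieties that omit type
$\mathbf{1}$, that is, finite algebras with a Taylor term. They deduced that
supernilpotence is decidable for such congruences.

Without a Taylor term, much less is known. Moore and Moorhead
\cite{mooremoorhead} constructed supernilpotent algebras that are not even
solvable. No such algebra has a Taylor term, by Moorhead \cite{moorhead}, and
none is finite, by Kearnes and Szendrei \cite{ks}. These results do not say
which finite nilpotent algebras are supernilpotent. The definition gives no
algorithm either, because it does not bound the arity of the commutator that
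has to be tested. To our knowledge, decidability was open in general.

We settle both questions. The role of $p$-groups is taken by
\emph{$p$-primary} algebras, in which the term operations are described by
polynomials of bounded degree over the field $\F_p$. Theorem \ref{thm:main}
shows that a finite algebra of finite signature is supernilpotent if and only
if it is a homomorphic image of a subdirect product of finitely many finite
primary algebras. This is also equivalent to being nilpotent and having a
log-polynomial free spectrum. The theorem holds for congruences as well as for
algebras. Theorem \ref{thm:ptime} turns it into a polynomial time test.

Our starting point is the use of twin polynomials by Kearnes and Szendrei
\cite{ks}, who showed that the twin monoids of a supernilpotent congruence of a
finite algebra are nilpotent groups. We add a condition that relates different
twin groups to one another, and the main work is to prove that this suffices.
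Three ingredients are adapted from the theory of semigroups and automata. The
radical computation in Lemma \ref{lem:degree} is a version of one by Almeida,
Margolis, Steinberg, and Volkov \cite{amsv}. Lemma \ref{lem:words} is in the
spirit of Pin, Straubing, and Th\'erien \cite{pst}. The contrast between
bounded degree and the computation of all Boolean functions appears for groups
in Barrington, Straubing, and Th\'erien \cite{bst}.

Section \ref{sec:defs} contains the definitions. Section \ref{sec:primary}
treats a single prime, and Section \ref{sec:primes} treats the interaction
between primes. The structure theorem is proved in Section \ref{sec:covers},
and the algorithm is given in Section \ref{sec:algorithm}. Section
\ref{sec:remarks} shows by example that the hypotheses are needed.

\section{Definitions} \label{sec:defs}
\subsection{Notation}
Until Section \ref{sec:remarks}, $\A$ is a finite algebra with finitely many
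basic operations, $r \geq 2$ is an upper bound for their arities, and $\alpha
\in \Con(\A)$.

We write $P$ for the monoid of unary polynomials of $\A$, and we identify the
elements of $A$ with the constant maps in $P$. The algebra $\PP$ has universe
$P$. Its operations are composition and the operations of $\A$ applied
pointwise. A \textbf{translation} is obtained from a basic operation by fixing
all arguments but one. The fixed arguments are its \textbf{parameters}.

The \textbf{rank} of $f \in P$ is $|f(A)|$. If $e \in P$ is idempotent, then
$ePe$ is a monoid with identity $e$ that acts faithfully on $e(A)$. Its units
are its members of the same rank as $e$. An element of a group is an
\textbf{$m$-element} if its order divides a power of $m$.

We use the following standard fact twice. It holds because two prefixes of the
product must be equal.

\begin{lem} \label{lem:pump}
In a finite semigroup $S$, a product of more than $|S|$ elements can be written
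as $aeb$ with $a,e,b \in S$ and $e$ idempotent.
\end{lem}

\subsection{Nilpotence and Supernilpotence}
We follow the conventions of \cite{mooremoorhead}. The vertices of the
$(n)$-dimensional cube are the tuples $z = (z_0, \dots, z_{n-1}) \in 2^n$. Let
$\M_n(\alpha) = \M(\alpha, \dots, \alpha)$ be the subalgebra of $\A^{2^n}$
generated by the maps
\[
  z \mapsto c_{z_i}, \qquad \text{where } i < n \text{ and } (c_0,c_1) \in \alpha.
\]
Its members are called \textbf{$\alpha$-cubes}. Faces and reflections of
$\alpha$-cubes are $\alpha$-cubes.

The congruence $\alpha$ is \textbf{supernilpotent} if $[\alpha, \dots, \alpha]
= 0$ in some arity $n+1 \geq 2$. This means that for all $h \in
\M_{n+1}(\alpha)$, if $h(z,0) = h(z,1)$ for every $z \in 2^n$ other than
$\mathbf{1} = (1,\dots,1)$, then $h(\mathbf{1},0) = h(\mathbf{1},1)$. We say
that $\alpha$ satisfies the \textbf{two-term condition} in dimension $n$ if no
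two members of $\M_n(\alpha)$ differ at exactly one vertex. Applying this to
opposite faces of an $(n+1)$-dimensional cube shows that it implies
supernilpotence.

The binary commutator $[\alpha,\mu]$ is the least congruence $\delta$ such that
\begin{equation} \label{eqn:tc}
  t(\overline{a},\overline{c}) \mathrel{\delta} t(\overline{a},\overline{d})
  \iff
  t(\overline{b},\overline{c}) \mathrel{\delta} t(\overline{b},\overline{d})
\end{equation}
for all terms $t$, all $\alpha$-related tuples $\overline{a}, \overline{b}$,
and all $\mu$-related tuples $\overline{c}, \overline{d}$. Put $(\alpha]_0 =
\alpha$ and $(\alpha]_{i+1} = [\alpha,(\alpha]_i]$. Then $\alpha$ is
\textbf{nilpotent} if $(\alpha]_i = 0$ for some $i$. An algebra has one of
these properties if its largest congruence $1$ does.

\begin{thm}[Kearnes and Szendrei \cite{ks}] \label{thm:ks}
Every supernilpotent congruence of a finite algebra is nilpotent.
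\end{thm}

\subsection{Twins}
Polynomials $f, f' \in P$ are \textbf{twins} if $f(x) = t(x,\overline{a})$ and
$f'(x) = t(x,\overline{b})$ for a term $t$ and $\alpha$-related tuples
$\overline{a}, \overline{b}$. This relation is reflexive, symmetric, and
compatible with the operations of $\PP$. Twins take $\alpha$-related values at
every point. The \textbf{twin monoid} of an idempotent $e \in P$ is
\[
  \Tw(e) \coloneqq \{ f \in ePe : f \text{ is a twin of } e \}.
\]

\begin{lem} \label{lem:twins}
Let $e \in P$ be idempotent.
\begin{enumerate}
  \item If $\alpha$ is nilpotent, then $\Tw(e)$ is a group.
  \item Suppose that $\Tw(e)$ is a group. Then it is normal in the group of
    units of $ePe$. If $f,f' \in ePe$ are twins and $f$ is a unit, then $f'$ is
    a unit and $f'f^{-1} \in \Tw(e)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Tw(e)$ is not a group, then it contains an idempotent $e' \neq e$. Choose
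$c \in e(A)$ with $d \coloneqq e'(c) \neq c$. Then $(c,d) \in \alpha$ and
$e'(c) = e'(d)$, while $e$ fixes $c$ and $d$. By \eqref{eqn:tc} and induction,
$(c,d) \in (\alpha]_i$ for all $i$. This proves (1). Item (2) holds because
composing a pair of twins with a fixed polynomial, on either side, gives a pair
of twins.
\end{proof}

\section{Primary Congruences} \label{sec:primary}
In this section we introduce the analogue of a $p$-group and show that its
cubes are polynomials of bounded degree.

\begin{defn}
Let $p$ be a prime. The congruence $\alpha$ is \textbf{$p$-primary} if $\Tw(e)$
is a $p$-group for every idempotent $e \in P$.
\end{defn}

For a set $Y$, let $\F_p Y$ be the vector space with basis $Y$. A map $h : 2^n
\to Y$ is given by a unique multilinear polynomial in $z_0, \dots, z_{n-1}$
with coefficients in $\F_p Y$. The degree of this polynomial is the
\textbf{$p$-degree} of $h$. Equivalently, it is the largest degree over $\F_p$
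of the indicator function of a fiber of $h$. Hence any function of $k$ maps of
$p$-degree at most $d$ has $p$-degree at most $kd$.

\begin{lem} \label{lem:degree}
Let $\equiv$ be a congruence of $\PP$. Suppose that every twin monoid is a
group whose image in $P/{\equiv}$ is a $p$-group. There is a number $d$,
independent of $n$ and $m$, that bounds the $p$-degree of each of the following
maps on $2^n$:
\begin{enumerate}
  \item $z \mapsto h(z)/{\equiv}$, where $h$ is an $\alpha$-cube;
  \item $z \mapsto g_1(z) \cdots g_m(z)/{\equiv}$, where each $g_j(z)$ is a
    translation with a fixed operation symbol and a fixed free argument, whose
    parameters are $\alpha$-cubes evaluated at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be the monoid algebra of $P/{\equiv}$ over $\F_p$. The differences of
twins span an ideal $J$ of $R$.

\begin{claim}
$J^D = 0$ for some $D$.
\end{claim}
\begin{claimproof}
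The radical of $R$ is nilpotent, so it is enough to show that $J$ annihilates
each simple $R$-module $V$. Let $k$ be the least rank of a member of $P$ that
does not annihilate $V$, and let $S$ be the set of members of $P$ of rank at
most $k$. Since $S$ is an ideal of $P$, the set $SV$ spans $V$. So there are
arbitrarily long products of members of $S$ that do not annihilate $V$. Lemma
\ref{lem:pump} gives an idempotent $e \in S$ with $eV \neq 0$. The nonunits of
$ePe$ have rank less than $k$, so they annihilate $V$.

The group $\Tw(e)$ acts on $eV$ as a $p$-group, so its space $W$ of fixed
vectors is nonzero. By normality, $W$ is invariant under the units of $ePe$,
and hence under all of $ePe$. Therefore $eV = eRW = eReW = W$.

Let $f,f'$ be twins and let $u,v \in P$. By Lemma \ref{lem:twins}, the twins
$eufve$ and $euf've$ are either both nonunits, or units whose quotient is in
$\Tw(e)$. In both cases they act in the same way on $V$. Thus $eR(f-f')ReV =
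0$. Now $ReV = V$, and $\{w \in V : eRw = 0\}$ is a proper submodule of $V$ and
so is zero. Hence $(f-f')V = 0$.
\end{claimproof}

For (1), extend the operations of $\A/{\equiv}$ multilinearly to
$\F_p(A/{\equiv})$. Let $I$ be the span of the images of the differences $a-b$
with $(a,b) \in \alpha$. An operation with an argument in $I$ takes its value
in $I$. An operation with all but one of its arguments fixed acts on the
remaining one as an element of $R$. This element can be taken in $J$ if one of
the fixed arguments is in $I$.

Write $h$ as a term tree with a generator of $\M_n(\alpha)$ at each leaf. Each
leaf then has the form $c + z_i \epsilon$ with $\epsilon \in I$. Expanding
multilinearly gives one summand for each set $L$ of leaves, in which the leaves
in $L$ contribute $z_i\epsilon$ and the others contribute $c$. This summand has
degree at most $|L|$.

Suppose that $|L| > r^D$. Walk from the root to a leaf, always moving to a
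child whose subtree contains the most members of $L$. The number of members of
$L$ in the current subtree drops by a factor of at most $r$ at each step, so it
drops at least $D$ times. Each time it drops, some child off the path has its
value in $I$. The path therefore acts on its leaf as an element of $J^D$, and
the summand is zero. This proves (1) with the bound $r^D$.

For (2), write $g_j(z)/{\equiv}$ in $R$ as $g_j(0)/{\equiv} + \epsilon_j(z)$.
The map $\epsilon_j$ takes values in $J$, and by (1) it has degree at most
$r^{D+1}$. In the expanded product, every summand with $D$ or more factors
$\epsilon_j(z)$ vanishes. So $d = Dr^{D+1}$ works.
\end{proof}

\begin{prop} \label{prop:primary}
The congruence $\alpha$ is $p$-primary if and only if there is a common bound
on the $p$-degrees of all $\alpha$-cubes.
\end{prop}
\begin{proof}
The forward direction is Lemma \ref{lem:degree} with equality for $\equiv$.
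Conversely, let $n$ be a power of $p$ that exceeds the bound. For $g \in
\Tw(e)$ and $a \in e(A)$, the map $z \mapsto g^{z_0} \cdots g^{z_{n-1}}(a)$ is
an $\alpha$-cube, where $g^0 = e$. Its coefficient at $z_0 \cdots z_{n-1}$ is
$(g-e)^n(a) = g^n(a) - a$, and this must vanish. So $g^n = e$.
\end{proof}

\begin{rk}
A finite group is $p$-primary if and only if it is a $p$-group. Indeed, its
left translations lie in $\Tw(\id)$, and the cubes of a $p$-group $G$ have
bounded degree because the augmentation ideal of $\F_pG$ is nilpotent. In
general a primary algebra need not have prime power order. For example, a
finite unary algebra is $p$-primary for every $p$.
\end{rk}

\section{Separation of Primes} \label{sec:primes}
Throughout this section $\alpha$ is nilpotent, so the twin monoids are groups.
An element of order $q$ in a twin group allows a polynomial to count modulo
$q$. The condition below says that the result of such a count is never fed into
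a count modulo a different prime.

\begin{defn}
Let $q$ be a prime. A \textbf{$q$-move} is a pair of unary polynomials
\[
  \Big( s\big(x, e_0v(x)\big),\ s\big(x, gv(x)\big) \Big),
\]
where $s$ is a binary polynomial, $v \in P$, $e_0 \in P$ is idempotent, and $g$
is a $q$-element of $\Tw(e_0)$. We say that $\alpha$ \textbf{separates primes}
if the following hold for every idempotent $e \in P$.
\begin{enumerate}
  \item[(S1)] The group $\Tw(e)$ is nilpotent.
  \item[(S2)] If $q$ is a prime, $(e,f)$ is a $q$-move, and $f \in ePe$, then
    $f$ is a $q$-element of $\Tw(e)$.
\end{enumerate}
\end{defn}

The two members of a move are twins, so in (S2) only the order of $f$ is at
issue.

\subsection{When Primes Are Not Separated}
\begin{lem} \label{lem:universal}
Suppose that $\alpha$ does not separate primes. For every $n \geq 1$ there are
distinct $a,b \in A$ such that $\{a,b\}^{2^n} \subseteq \M_n(\alpha)$. In
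particular, $\alpha$ is not supernilpotent and $|\M_n(\alpha)| \geq 2^{2^n}$.
\end{lem}
\begin{proof}
Let $e$ witness the failure and put $G = \Tw(e)$. Let $H$ be the set of maps
$\gamma : 2^n \to G$ of the form $\gamma(z)(x) = t(x,h_1(z),\dots,h_k(z))$,
where $t$ is a term and the $h_j$ are $\alpha$-cubes. This is a subgroup of
$G^{2^n}$. It is closed under reflections of the cube and contains $z \mapsto
g^{z_i}$ for each $g \in G$.

It is enough to find $\gamma \in H$ that takes a value $g \neq e$ at
$\mathbf{1}$ and the value $e$ elsewhere. Products of reflections of $\gamma$
then give all maps $2^n \to \{e,g\}$, and we evaluate these at a point $a \in
e(A)$ with $b \coloneqq g(a) \neq a$.

\Case{(S1) fails}
Some iterated group commutator $[g_0, \dots, g_{n-1}]$ in $G$ is nontrivial.
Take $\gamma(z) = [g_0^{z_0}, \dots, g_{n-1}^{z_{n-1}}]$.

\Case{(S2) fails}
Let $(e,f)$ be a $q$-move given by $s,v,e_0,g$, where $f \in G$ has order
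divisible by a prime $p \neq q$. Let $Q$ be the order of $g$. For $i \in \Z$
put
\[
  f_i(x) = e\Big( s\big(e(x), g^i v e(x)\big) \Big)
  \qquad\text{and}\qquad
  \psi(i) = f_i^N,
\]
where $N$ is the largest divisor of $|G|$ prime to $p$. Each $f_i$ lies in $G$,
with $f_0 = e$ and $f_1 = f$. By the first case we may assume that $G$ is
nilpotent. Then $\psi$ is a nonconstant $Q$-periodic map into the Sylow
$p$-subgroup of $G$.

The same is true of $\Delta\psi(i) \coloneqq \psi(i)^{-1}\psi(i+1)$. Indeed, if
$\Delta\psi$ had a constant value $c$, then $\psi(i) = \psi(0)c^i$. Periodicity
would give $c^Q = e$, so $c = e$ and $\psi$ would be constant. By induction
$\Delta^n\psi$ is nonconstant. Now define $\psi_0(i,z) = \psi(i)$ and
\[
  \psi_{j+1}(i,z) = \psi_j(i,z)^{-1}\,\psi_j(i+z_j,z).
\]
Then $\psi_n(i,z) = e$ if some $z_j$ is $0$, and $\psi_n(i,\mathbf{1}) =
\Delta^n\psi(i)$. The map $\psi_n(i,\cdot)$ is a product of maps $z \mapsto
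\psi(i + \sum_{j \in L} z_j)^{\pm 1}$. These lie in $H$, because $g^{i + \sum
z_j} = g^i \prod g^{z_j}$. Take $\gamma = \psi_n(i,\cdot)$ for some $i$ with
$\Delta^n\psi(i) \neq e$.
\end{proof}

\subsection{When Primes Are Separated}
For a prime $p$, let $\approx_p$ be the equivalence relation on $P$ generated
by all $q$-moves with $q \neq p$. The set of $q$-moves is closed under
composition with a fixed polynomial on either side. It is also closed under
applying an operation of $\A$ whose other arguments are fixed members of $P$.
Hence $\approx_p$ is a congruence of $\PP$. Its restriction to the constants is
a congruence of $\A$ below $\alpha$.

Let $\Pi$ be the set of primes $p \leq \max(2,|A|)$. It contains every prime
that divides the order of a twin group. Let $\approx$ be the intersection of
the congruences $\approx_p$ for $p \in \Pi$.

\begin{lem} \label{lem:approx}
Suppose that $\alpha$ separates primes. Let $p$ be a prime and $e \in P$ an
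idempotent.
\begin{enumerate}
  \item The image of $\Tw(e)$ in $P/{\approx_p}$ is a $p$-group.
  \item If $f \approx_p f'$ in $ePe$ and $f$ is a unit, then $f'f^{-1}$ is an
    element of $\Tw(e)$ of order prime to $p$.
  \item If $f \approx f'$ are units of $ePe$, then $f = f'$.
\end{enumerate}
\end{lem}
\begin{proof}
If $g \in \Tw(e)$ is a $q$-element then $(e,g)$ is a $q$-move, which gives (1).

For (2), join $f$ to $f'$ by a sequence $f_0, \dots, f_k$ in which consecutive
terms form a $q$-move, in one order or the other, for some $q \neq p$. We may
replace each $f_j$ by $ef_je$. All the $f_j$ are then units by Lemma
\ref{lem:twins}. If $(f_j,f_{j+1})$ is a $q$-move then so is $(e,
f_{j+1}f_j^{-1})$, and $f_{j+1}f_j^{-1}$ is a $q$-element by (S2). If the move
goes the other way, the same conclusion follows by taking inverses. So
$f'f^{-1}$ is a product of elements of $\Tw(e)$ of order prime to $p$, and (S1)
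gives (2). Item (3) follows by applying (2) to each $p \in \Pi$.
\end{proof}

\section{Sylow Covers} \label{sec:covers}
\begin{defn}
A \textbf{Sylow cover} of $\alpha$ consists of a finite algebra $\B$, a
surjective homomorphism $\phi : \B \to \A$, and congruences $\kappa_p \leq
\beta \coloneqq \phi^{-1}(\alpha)$, indexed by finitely many primes, such that
\[
  \bigwedge_p \kappa_p = 0
  \qquad\text{and}\qquad
  \beta/\kappa_p \text{ is a $p$-primary congruence of } \B/\kappa_p.
\]
\end{defn}

For $\alpha = 1$ this says that $\A$ is a homomorphic image of a subdirect
product of finitely many finite primary algebras. In the next two subsections
we assume that $\alpha$ is nilpotent and separates primes, and we construct a
Sylow cover. The plan is to cut an arbitrarily large term into a bounded number
of pieces, whose values matter only modulo $\approx$. We first do this along a
single path.

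\subsection{Cutting Words}
A \textbf{letter} $\ell$ consists of a basic operation symbol, an
$\alpha$-class for each of its arguments, and a distinguished argument. Let
$[\ell] \subseteq P$ be the set of translations in the distinguished argument
whose parameters come from the specified classes. For a word $w = \ell_1 \cdots
\ell_m$ let $[w] = [\ell_1] \cdots [\ell_m]$. For the empty word this set is
$\{\id\}$. Any two members of $[w]$ are twins.

In a word $uwv$, we call the displayed factor $w$ \textbf{silent} if
\[
  fgk = fg'k
  \quad\text{for all } f \in [u],\ k \in [v], \text{ and } g,g' \in [w]
  \text{ with } g \approx g'.
\]
Otherwise we call it \textbf{loud}. Empty factors are silent. Since $\approx$
is a congruence, a factor that contains a loud factor is loud.

\begin{lem} \label{lem:words}
There is a number $C$ such that no word has more than $C$ pairwise disjoint
loud factors.
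\end{lem}
\begin{proof}
Suppose that a word has very many disjoint loud factors. By enlarging them, we
may assume that they are consecutive. Choose one translation for each position
of the word, and color each pair of endpoints of loud factors by the product of
the chosen translations between them. Put $N = |P|+1$. Ramsey's theorem gives
$2N+2$ endpoints all of whose pairs have the same color $e_0$, and $e_0$ must
be idempotent. These endpoints bound $2N+1$ consecutive loud blocks. We will
show that the middle block is silent, which is a contradiction.

Let $S$ be the set of twins of $e_0$. It is a semigroup, and it contains $[w]$
for each block $w$. If $e,f \in S$ and $e$ is idempotent, then $e = eee$ is a
twin of $ee_0e$, which is a twin of $efe$. By Lemma \ref{lem:twins}, $efe$ is a
unit of $ePe$.

Take a member of $[w]$ for each of the first $N$ blocks $w$. By Lemma
\ref{lem:pump} their product has the form $aeb$, with $a,e,b \in S$ and $e$
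idempotent. In the same way, a product for the last $N$ blocks has the form
$a'e'b'$. Let $g \approx g'$ belong to the set of the middle block, and put $f
= bga'$ and $f' = bg'a'$. Then $efe'e \approx ef'e'e$ are units of $ePe$, so
they are equal by Lemma \ref{lem:approx}. Multiply on the right by $e'$, and
then by the inverse of the unit $e'ee'$ of $e'Pe'$. This gives $efe' = ef'e'$.
Hence $(aeb)g(a'e'b') = (aeb)g'(a'e'b')$, as required.
\end{proof}

Given a word $w$, take the longest silent factor that starts at its left end.
If any letters remain, single out the next one, and repeat from the position
after it. Silence is always understood within the whole word $w$. This produces
the \textbf{standard factorization}
\[
  w = w_0 \ell_1 w_1 \cdots \ell_j w_j,
\]
in which every $w_i$ is silent. The factors $w_{i-1}\ell_i$ are loud, so $j
\leq C$.

\subsection{Cutting Terms}
Let $\T$ be the absolutely free algebra on the set $A$, let $\val : \T \to \A$
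be evaluation, and let $\widehat{\alpha} = \val^{-1}(\alpha)$. We regard the
elements of $\T$ as labeled ordered trees with the root at the top. Call
$\kappa \in \Con(\T)$ \textbf{$p$-admissible} if it has finite index, $\kappa
\leq \widehat{\alpha}$, and $\widehat{\alpha}/\kappa$ is $p$-primary. By
Proposition \ref{prop:primary}, the last condition says that
$\widehat{\alpha}$-cubes have bounded $p$-degree modulo $\kappa$. Call $\mu \in
\Con(\A)$ \textbf{covered} if there are $p$-admissible congruences $\kappa_p$
with
\[
  \bigwedge_{p \in \Pi} \kappa_p \leq \val^{-1}(\mu).
\]

Let $\theta \leq \alpha$ be the restriction of $\approx$ to $A$. By Lemmas
\ref{lem:degree} and \ref{lem:approx}, the kernel of $t \mapsto
\val(t)/{\approx_p}$ is $p$-admissible. So $\theta$ is covered, and our aim is
to descend from $\theta$ to $0$.

We will use the theorem of Doner \cite{doner} and Thatcher and Wright
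\cite{tw}: a set of terms over a finite signature and a finite set of
generators that is definable in monadic second order logic is a union of
classes of a congruence of finite index.

\begin{lem} \label{lem:descent}
If $\mu \leq \theta$ is covered, then so is $\delta \coloneqq [\alpha,\mu]$.
\end{lem}
\begin{proof}
Let the congruences $\kappa_p$ witness that $\mu$ is covered, and let $t \in
T$. The \emph{class} of a node of $t$ is the $\alpha$-class of the value of its
subterm. An edge from a node to one of its children determines a letter, so a
downward path determines a word $u$. The values of the subterms beside the path
determine a member of $[u]$, which we call the \emph{polynomial of the path}.

We declare the root to be \emph{active}. Any other node, reached from the root
by the word $u$, is \emph{active} if there are $f \in [u]$ and a $\mu$-related
pair $c,d$ in its class with $(f(c),f(d)) \notin \delta$. By \eqref{eqn:tc},
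the same pair then works for every $f \in [u]$. The parent of an active node is
active, as we see by applying the last translation in $f$ to $c$ and $d$.

\begin{claim}
Any set of pairwise incomparable active nodes has at most $r^C$ members.
\end{claim}
\begin{claimproof}
Take a path from the root to a node with value $x$. Suppose that an earlier
node of the path has an active child off the path, witnessed by $c,d$. Write
the word of the path as $u\ell v$, where $\ell$ is the letter leaving that
node. Let $f \in [u]$ and $k \in [v]$ be the polynomials of the corresponding
paths. Obtain $g,g' \in [\ell]$ from the translation at this node by replacing
the value of the active child with $c$ and with $d$, respectively. Then $g
\approx g'$, because $\mu \leq \theta$.

The elements $fgk(x)$ and $fg'k(x)$ are the images of $c$ and $d$ under the
polynomial of the path from the root to the active child, so they are distinct.
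Thus $\ell$ is loud. By Lemma \ref{lem:words}, every node has at most $C$
proper ancestors with more than one active child. The claim follows.
\end{claimproof}

Call an active node a \emph{fork} if its number of active children is different
from $1$. By the claim there are at most $2r^C$ forks. Directly above each fork
is a maximal, possibly empty, chain of active nodes that are not forks. The
edges that lead down from these nodes to the fork spell a word, and we take its
standard factorization. A node is \emph{marked} if it is a fork or if its
letter is singled out in this factorization. There are at most $2r^C(C+1)$
marked nodes.

The unmarked nodes directly above a marked node $b$ spell one of the silent
factors. We denote this factor by $w_b$ and its polynomial by $g_b \in [w_b]$.
The value of $t$ can be computed from the labels of the marked nodes, the
polynomials $g_b$, and the values of the inactive children of marked nodes. For
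$p \in \Pi$, let $\Phi_p(t)$ be the record of the following data:
\begin{enumerate}
  \item[(a)] the class of the root, the label of each marked node, and the
    classes of its children;
  \item[(b)] which children of each marked node are active, and which marked
    node comes next at or below each active child;
  \item[(c)] the set $[w_b]$ for each marked node $b$;
  \item[(d)] the element $g_b/{\approx_p}$ for each marked node $b$;
  \item[(e)] the $\kappa_p$-class of the subterm at each inactive child of a
    marked node.
\end{enumerate}
Here the marked nodes are numbered in depth-first order. Only finitely many
records are possible.

\begin{claim}
If $\Phi_p(t) = \Phi_p(t')$ for all $p \in \Pi$, then $(\val(t),\val(t')) \in
\delta$.
\end{claim}
\begin{claimproof}
By (a) and (b), the two values are computed by the same expression, from
possibly different polynomials $g_b, g_b'$ and different values of inactive
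children. We change the ingredients for $t$ into those for $t'$ one at a time.

By (c) and (d), we have $g_b' \in [w_b]$ and $g_b \approx g_b'$. Since $w_b$ is
silent, replacing $g_b$ by $g_b'$ does not alter the composite along its chain,
whichever replacements of this kind have already been made. Make all of these
replacements first.

By (e), the values of corresponding inactive children are $\mu$-related.
Consider one such child, reached in $t$ by the word $u$. No replacement changes
the $\alpha$-class of an argument of a marked node, so at every stage the rest
of the expression acts on this child as a member of $[u]$. Since the child is
inactive, replacing its value keeps the result in the same $\delta$-class.
\end{claimproof}

\begin{claim}
The $p$-degree of $\Phi_p \circ h$ is bounded as $h$ ranges over all
$\widehat{\alpha}$-cubes.
\end{claim}
\begin{claimproof}
The term $h(z)$ is obtained from a fixed tree by filling holes. Each hole
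receives one of two $\widehat{\alpha}$-related terms, selected by one
coordinate of $z$. The class of a hole and the word leading to it do not depend
on $z$, so neither does its activity. By the first claim, at most $r^C$ holes
are active.

Fix the coordinates that control the active holes. On the resulting face of the
cube, the active nodes, their labels, and the classes of their children are all
constant. Hence the marked nodes and the data (a)--(c) are constant too. Each
entry of (d) has bounded $p$-degree by Lemma \ref{lem:degree}(2), applied to
$\approx_p$. Each entry of (e) is an $\widehat{\alpha}$-cube taken modulo
$\kappa_p$, so it also has bounded $p$-degree. The number of entries is
bounded, so $\Phi_p \circ h$ has bounded $p$-degree on this face. Multiplying
by the indicator functions of the faces and summing increases the bound by at
most $r^C$.
\end{claimproof}

\begin{claim}
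The kernel of $\Phi_p$ contains a congruence of finite index.
\end{claim}
\begin{claimproof}
Monadic second order logic can quantify over labelings of the nodes by a finite
set, and can check a labeling at each node. It can therefore express the value
of a subterm in $\A$ or in $\T/\kappa_p$. In the same way it can express, for
two given nodes, the polynomial of the path between them and the set $[w]
\subseteq P$ of its word. Activity and silence are conditions on these finite
data. A standard factorization is found in at most $C+1$ steps, each of which
takes a longest silent factor. So being marked is definable. A record involves
a bounded number of nodes, and hence each fiber of $\Phi_p$ is definable. Apply
the theorem quoted above to each of the finitely many fibers and intersect the
resulting congruences.
\end{claimproof}

Let $\kappa_p'$ be the largest congruence contained in the kernel of $\Phi_p$.
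It relates $t$ and $t'$ exactly when $\Phi_p(\tau(t)) = \Phi_p(\tau(t'))$ for
all unary polynomials $\tau$ of $\T$. It has finite index by the last claim, so
finitely many $\tau$ suffice. Each $\tau$ sends $\widehat{\alpha}$-cubes to
$\widehat{\alpha}$-cubes. By the third claim, these cubes therefore have
bounded $p$-degree modulo $\kappa_p'$. Also $\kappa_p' \leq \widehat{\alpha}$
by (a). So $\kappa_p'$ is $p$-admissible, and the second claim shows that
$\delta$ is covered.
\end{proof}

\begin{prop} \label{prop:cover}
If $\alpha$ is nilpotent and separates primes, then it has a Sylow cover.
\end{prop}
\begin{proof}
Put $\theta_0 = \theta$ and $\theta_{i+1} = [\alpha,\theta_i]$. Then $\theta_i
\leq \theta \wedge (\alpha]_i$, so the sequence reaches $0$. By Lemma
\ref{lem:descent}, $0$ is covered. If the congruences $\kappa_p$ witness this,
take $\B = \T/\bigwedge_p \kappa_p$ with the homomorphism induced by $\val$.
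\end{proof}

\subsection{The Characterization of Supernilpotence}
We can now assemble the main theorem.

\begin{thm} \label{thm:main}
Let $\A$ be a finite algebra of finite signature and let $\alpha \in \Con(\A)$.
The following are equivalent.
\begin{enumerate}
  \item $\alpha$ is supernilpotent.
  \item $\alpha$ is nilpotent and separates primes.
  \item $\alpha$ has a Sylow cover.
  \item $\alpha$ satisfies the two-term condition in some dimension.
  \item $\alpha$ is nilpotent and $\log|\M_n(\alpha)|$ is bounded by a
    polynomial in $n$.
  \item $\alpha$ is nilpotent and $|\M_n(\alpha)| < 2^{2^n}$ for some $n \geq
    1$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:ks} and Lemma \ref{lem:universal} give (1)$\Rightarrow$(2),
and Proposition \ref{prop:cover} is (2)$\Rightarrow$(3). We noted
(4)$\Rightarrow$(1) in Section \ref{sec:defs}.

For (3)$\Rightarrow$(4), use Proposition \ref{prop:primary} to choose $d \geq
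1$ that bounds the $p$-degrees of the $\beta/\kappa_p$-cubes for every prime
$p$ of the cover. Let $m$ be the product of the numbers $p^d$. Suppose that
$h,h' \in \M_n(\alpha)$ agree except possibly at one vertex, which after a
reflection is $0$. Lift them to $k,k' \in \M_n(\beta)$. The indicator functions
of the fibers of $k/\kappa_p$ and $k'/\kappa_p$ are polynomials of degree at
most $d$, and their number does not depend on $n$.

If $n$ is large enough, Ramsey's theorem gives a set $L$ of $m$ coordinates
such that, in each of these polynomials, the coefficient of a monomial in the
variables from $L$ depends only on its degree. Let $z$ be the indicator vector
of $L$. Since $p$ divides $\binom{m}{j}$ for $0 < j \leq d$, each polynomial
has the same value at $z$ as at $0$. The $\kappa_p$ meet to $0$, so $k(z) =
k(0)$ and $k'(z) = k'(0)$. Therefore $h(0) = h(z) = h'(z) = h'(0)$.

Next assume (4) in dimension $k$. Then $\alpha$ is nilpotent by Theorem
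\ref{thm:ks}. A vertex with at least $k$ ones lies on a $(k)$-dimensional face
whose other vertices have fewer ones. By induction, an $\alpha$-cube is
determined by its values at the vertices with fewer than $k$ ones. This gives
(5). Finally, (5)$\Rightarrow$(6) is clear, and (6)$\Rightarrow$(2) is Lemma
\ref{lem:universal}.
\end{proof}

\begin{cor} \label{cor:spectrum}
A finite algebra of finite signature is supernilpotent if and only if it is
nilpotent and has a log-polynomial free spectrum. If it is nilpotent but not
supernilpotent, then for some $c>0$ it has at least $2^{2^{cn}}$ term
operations of arity $n$, for all large $n$.
\end{cor}
\begin{proof}
Suppose that $1$ satisfies the two-term condition in dimension $k$, and fix $a
\in A$. The induction just used shows that a term operation is determined by
its values at the tuples with fewer than $k$ entries different from $a$. So the
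free spectrum is log-polynomial. For the remaining assertions, note that
$\M_n(1)$ is generated by $n|A|^2$ elements and apply Lemma
\ref{lem:universal}.
\end{proof}

\begin{cor} \label{cor:pseudovariety}
The finite supernilpotent algebras of a given finite signature are closed under
homomorphic images, subalgebras, and finite products. In particular, every
finite algebra in the variety generated by one of them is supernilpotent.
\end{cor}
\begin{proof}
Closure under subalgebras and finite products follows from the definition. A
Sylow cover of an algebra is also a Sylow cover of each of its homomorphic
images.
\end{proof}

\begin{rk}
Kearnes and Rasstrigin \cite{kr} proved that if an algebra satisfies the
two-term condition in some dimension, then each of its subalgebras is a retract
of a finite subdirect power. By Theorem \ref{thm:main}, their result applies to
every finite supernilpotent algebra of finite signature.
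\end{rk}

\section{Deciding Supernilpotence} \label{sec:algorithm}
Condition (2) of Theorem \ref{thm:main} can be checked by listing the unary and
binary polynomials and the pairs of twins, so supernilpotence is decidable.
These lists may be very long. We now show that a failure to separate primes can
be detected by following only seven elements of $A$. Until Theorem
\ref{thm:ptime}, assume that $\alpha$ is nilpotent.

For $X \subseteq A$, let $P_X$ be the monoid of unary polynomials that fix $X$
pointwise. For $x,y \in X$, let $\Gamma_X(x,y)$ be the digraph on $A$ with edge
set
\[
  \big\{ (f'(x),f'(y)) : f' \text{ is a twin of some } f \in P_X \big\}.
\]
Write $x \to^m_X y$ if this digraph has a closed directed walk of length $m
\geq 1$.

\begin{lem} \label{lem:walks}
Let $x,y \in X$ and let $e \in P_X$ be idempotent.
\begin{enumerate}
  \item If $g \in \Tw(e)$ satisfies $g(x) = y$ and $g^m(x) = x$, then $x
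    \to^m_X y$.
  \item Suppose that $e$ has least rank in $P_X$ and that $\Tw(e)$ is
    nilpotent. If $x \to^m_X y$, then some $m$-element of $\Tw(e)$ maps $x$ to
    $y$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use the edges $(g^i(x),g^i(y))$.

For (2), put $G = \Tw(e)$ and let $f'$ be a twin of $f \in P_X$. By minimality,
$efe$ is a unit of $ePe$, and it fixes $X$. Thus $(ef'e)(efe)^{-1}$ lies in $G$
and maps $(x,y)$ to $(ef'(x),ef'(y))$. Applying $e$ to a closed walk therefore
yields $g_0, \dots, g_{m-1} \in G$ with $g_i(y) = g_{i+1}(x)$, where indices
are taken modulo $m$. The elements $k_i = g_i^{-1}g_{i+1}$ all map $x$ to $y$,
and $k_0 \cdots k_{m-1} = e$.

Let $p$ be a prime that does not divide $m$. Let $k_i'$ be the $p$-part of
$k_i$, and let $H$ be the Sylow $p$-subgroup of the stabilizer of $x$. Then
$k_i' \in k_0'H$ and $k_0' \cdots k_{m-1}' = e$. Suppose that $k_0' \notin H$,
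and take a maximal subgroup of the $p$-group $\langle k_0', H\rangle$ that
contains $H$. It is normal of index $p$, and all the $k_i'$ have the same
nontrivial image modulo it. This forces $p \mid m$, a contradiction. So $k_0'$
fixes $x$. Removing these $p$-parts from $k_0$ leaves the required element.
\end{proof}

\begin{defn}
An \textbf{obstruction} consists of elements $x,y,z,a,b,c,d \in A$ with $y \neq
z$, together with coprime positive integers $m,m' \leq |A|$, such that the
following hold for $X = \{x,y,z\}$ and $Y = \{a,b,c,d\}$:
\begin{enumerate}
  \item $x \to^m_X z$, \ $z \to^{m'}_X y$, \ and \ $a \to^m_Y d$;
  \item some $v \in P$ maps $(x,y,z)$ to $(a,b,c)$;
  \item some binary polynomial $s$ satisfies
    \[
      s(x,a) = x, \qquad s(y,b) = y, \qquad s(z,c) = z, \qquad s(x,d) = y.
    \]
\end{enumerate}
\end{defn}

\begin{lem} \label{lem:obstruction}
The congruence $\alpha$ separates primes if and only if there is no
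obstruction.
\end{lem}
\begin{proof}
Suppose that $\alpha$ separates primes and has an obstruction. Choose
idempotents $e \in P_X$ and $e_0 \in P_Y$ of least rank. By Lemma
\ref{lem:walks}, $g(a) = d$ for some $m$-element $g \in \Tw(e_0)$. Put
\[
  f(\xi) = s\big(\xi,e_0v(\xi)\big)
  \qquad\text{and}\qquad
  f'(\xi) = s\big(\xi,gv(\xi)\big).
\]
Then $f \in P_X$ and $f'(x) = y$. For each prime $p \nmid m$ we have $g
\approx_p e_0$, and hence $f \approx_p f'$. Since $efe$ is a unit, Lemma
\ref{lem:approx} shows that $k = (ef'e)(efe)^{-1}$ is an $m$-element of
$\Tw(e)$. It maps $x$ to $y$.

Lemma \ref{lem:walks} also gives an $m$-element $k_1$ and an $m'$-element $k_2$
of $\Tw(e)$ with $k_1(x) = z$ and $k_2(z) = y$. The element
$k_2^{-1}(kk_1^{-1})$ fixes $z$. Since $\Tw(e)$ is nilpotent and $m,m'$ are
coprime, $k_2$ is a power of this element. So $y = z$, a contradiction.

Conversely, suppose that $\alpha$ does not separate primes. In each case below
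we specify a prime $q$ and an element $k$ of order prime to $q$ with $k(z) = y
\neq z$. We take $m$ to be the largest power of $q$ not exceeding $|A|$, and
$m'$ to be the length of the cycle of $k$ through $z$. The three arrows then
follow from Lemma \ref{lem:walks}(1).

\Case{(S1) fails at $e$}
By Frobenius' normal complement theorem, there are primes $p \neq q$, a
$p$-subgroup $N$ of $\Tw(e)$, and a $q$-element $h$ that normalizes $N$ without
centralizing it. Choose $g \in N$ such that the $p$-element $k =
ghg^{-1}h^{-1}$ is nontrivial. Choose $z \in e(A)$ with $y \coloneqq k(z) \neq
z$, and put $x = h^{-1}(z)$. The $q$-elements $h$ and $ghg^{-1}$ map $x$ to $z$
and to $y$, respectively. Take $(a,b,c,d) = (x,y,z,y)$, with $v = \id$ and $s$
the second projection.

\Case{(S2) fails at $e$}
Let the offending $q$-move $(e,f)$ be given by $s,v,e_0,g$. We may replace $v$
by $e_0v$. Write $f = kk_1$, where $k_1$ is the $q$-part of $f$, so that $k
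\neq e$. Choose $z \in e(A)$ with $y \coloneqq k(z) \neq z$, and put $x =
k_1^{-1}(z)$. Let $(a,b,c) = (v(x),v(y),v(z))$ and $d = g(a)$. The equations
for $s$ say that $e$ fixes $X$ and that $f(x) = y$.
\end{proof}

\begin{thm} \label{thm:ptime}
There is a polynomial time algorithm that, given a finite algebra $\A$ by its
operation tables and a congruence $\alpha$, decides whether $\alpha$ is
supernilpotent.
\end{thm}
\begin{proof}
For fixed $k$, a subalgebra of $\A^k$ can be generated in time polynomial in
the size of the tables. The quadruples of values in \eqref{eqn:tc} form such a
subalgebra of $\A^4$. To compute $[\alpha,\mu]$, start with $\delta = 0$ and
repeatedly pass to the congruence generated by $\delta$ and the pairs that
\eqref{eqn:tc} requires. So we can test whether $\alpha$ is nilpotent. If it is
not, we reject.

Otherwise, by Theorem \ref{thm:main} and Lemma \ref{lem:obstruction}, it
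remains to look for an obstruction. There are at most $|A|^9$ candidates.
Conditions (2) and (3) ask about membership in subalgebras of $\A^3$ and $\A^4$
with explicit generators. For $X = \{x_1,\dots,x_j\}$ with $j \leq 4$, generate
the subalgebra of $\A^{j+2}$ from
\[
  (x_1,\dots,x_j,x,y)
  \qquad\text{and}\qquad
  (u,\dots,u,u',u') \text{ for } (u,u') \in \alpha.
\]
The edges of $\Gamma_X(x,y)$ are the last two entries of those members that
begin with $x_1,\dots,x_j$. Closed walks of a given length are detected by
powers of the adjacency matrix, so condition (1) can be tested as well.
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}
A Sylow cover cannot be replaced by a decomposition of $\A$ itself. For an
abelian group $G$, define $\A_G$ on $G \times \{0,1\}$ by
\[
  (a,i) + (b,j) = (a+b,0),
  \qquad
  o(a,i) = \begin{cases} (0,0) & \text{if } a = 0, \\
                         (0,1) & \text{otherwise.} \end{cases}
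\]
This is a homomorphic image of the abelian algebra on $G \times G$ with the
same formula for $+$ and with $o(a,i) = (0,a)$. For $G = \Z_6$ the latter
algebra is the product of a $2$-primary and a $3$-primary algebra, so $\A_G$ is
supernilpotent. In a primary quotient of $\A_G$, the element $(0,0)$ is
identified with $(2,0)$ or with $(3,0)$, since translation by $(2,0)$ and
translation by $(3,0)$ lie in a common twin group. Applying $o$ identifies
$(0,0)$ with $(0,1)$. So $\A_G$ is not a subdirect product of primary algebras.

Both finiteness assumptions are needed. If $G$ is an infinite elementary
abelian $2$-group, then applying $o$ to sums of independent elements shows that
$\A_G$ is not supernilpotent. Thus Corollary \ref{cor:pseudovariety} fails for
infinite algebras, and by \cite{mooremoorhead} so does the implication from
supernilpotence to nilpotence. For the signature, equip $\{0,1,2\}$ with one
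operation of each positive arity, taking the value $1$ at $(2,\dots,2)$ and $0$
elsewhere. This algebra is nilpotent and has $2^n+n$ term operations of arity
$n$, but it is not supernilpotent.

Our uses of Ramsey's theorem give very large bounds on the size of a Sylow
cover and on the arity at which the higher commutator vanishes. What is the
largest possible supernilpotence class of a supernilpotent algebra with $N$
elements whose basic operations have arity at most $r$?

\end{document}
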